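\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[The local characterization of Kazhdan projections]{A short proof of the local characterization of Kazhdan projections and an application}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De la Salle proved that a family of Banach space representations of a compactly generated locally compact group has a Kazhdan projection exactly when some compactly supported measure of mass one halves the displacement of every vector. We obtain both implications from one telescoping series, with no spectral gap estimate and no quotient space. We also reprove his second main result, on the stability under perturbations of Kazhdan projections together with the vanishing of $H^1$. There, ultraproducts of representations and of affine actions are replaced by a pointwise limit of seminorms on a fixed space.
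\end{abstract}
\maketitle

\section{Introduction}

Let $\pi$ be a unitary representation of a group $G$ generated by a finite symmetric set $S$, and let $T=\frac12+\frac1{2|S|}\sum_{s\in S}\pi(s)$ be the operator of the lazy random walk. The seminorm
\[ d(x)=\|(1-T)^{1/2}x\|=\Big(\frac1{4|S|}\sum_{s\in S}\|\pi(s)x-x\|^2\Big)^{1/2}\]
measures how much the generators move $x$. Let $P$ be the orthogonal projection onto the invariant vectors, fix $0<r<1$, and consider the three statements that, for all $n$ and $x$,
\[ \|T^nx-Px\|\le r^n\|x\|,\qquad d(T^nx)\le r^nd(x),\qquad d(T^nx)\le r^n\|x\|.\]
The third one mixes the norm and the seminorm, and follows trivially from either of the other two. Yet it loses nothing. It says that $t^n\sqrt{1-t}\le r^n$ on the spectrum of $T$, which confines the spectrum to $[0,r]\cup\{1\}$ and gives back the first two statements. The point of this note is that, up to constants, the way back does not need the spectral theorem. It only needs the identity
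\begin{equation}\label{eq:identity} (1-T)T^n=T^n-T^{n+1}=T^n(1-T),\end{equation}
which is available for any representation on any Banach space.

So let $\cF$ be a family of Banach space representations of $G$ in which the generators have uniformly bounded norms, and complete $\C[G]$ for the seminorm $\sup_{\pi\in\cF}\|\pi(\cdot)\|$ to get a Banach algebra $\cC_\cF(G)$. A \emph{Kazhdan projection} is a limit in $\cC_\cF(G)$ of elements of $\C[G]$ with sum $1$ which acts, in each representation of $\cF$, as a projection onto the invariant vectors. For a linear or affine action $\sigma$, the \emph{displacement} of $x$ is $\delta_S^\sigma(x)=\max_{s\in S}\|\sigma(s)x-x\|$. The main theorem of \cite{dlS} reads as follows.

\begin{thm}[de la Salle]\label{thm:intro-main}
There is a Kazhdan projection in $\cC_\cF(G)$ if and only if some $m\in\C[G]$ with sum $1$ satisfies
\[ \delta_S^\pi(\pi(m)x)\le\tfrac12\delta_S^\pi(x)\qquad((\pi,E)\in\cF,\ x\in E).\]
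Given such an $m$, an affine action with linear part in $\cF$ satisfies the same inequality at every point exactly when it has a fixed point.
\end{thm}

The applications in \cite{dlS} go through a second theorem, which involves a variant of the Fell topology (see \S\ref{sub:strong} and \S\ref{sub:topology} for the definitions).

\begin{thm}[de la Salle]\label{thm:intro-open}
Suppose that $\cC_\cF(G)$ contains a Kazhdan projection and that $H^1(G;\pi)$ vanishes for all $\pi\in\cF$. Then both properties hold on a strong neighbourhood of $\cF$.
\end{thm}

We prove both results in the generality of \cite[Theorems 3.9 and 5.1]{dlS}, that is, for compactly generated locally compact groups. They are Theorems \ref{thm:main} and \ref{thm:open} below. No result of \cite{dlS} is assumed. A reader interested only in Theorem \ref{thm:intro-main} can stop at the end of Section \ref{sec:main}.

\subsection*{Comparison with previous work}

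The only earlier proofs of these theorems that we know are those of \cite{dlS}. The proof of Theorem \ref{thm:intro-main} given there is already elementary, and treats the two implications by different methods. To produce $m$, it approximates the Kazhdan projection a first time to establish a uniform spectral gap on the quotients $E/E^\pi$ \cite[Lemma 3.11]{dlS}. It then approximates it a second time, with a precision dictated by the gap, and passes to the quotients again. The converse is an iteration, in the spirit of Fisher and Margulis \cite{FM}. In our proof the spectral gap lemma, the quotient norms and the second approximation all disappear. The two sides of \eqref{eq:identity} give the two implications, and any approximant at distance less than $1$ from the projection has a power that works. We keep from \cite{dlS} the triangle inequality of Lemma \ref{lem:word} and the Cauchy sequence argument, including its use for affine actions.

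The series that we sum is the Neumann series which Dru\c{t}u and Nowak \cite{DN} used to write down Kazhdan projections for isometric representations. Condition (\ref{it:sum}) of Theorem \ref{thm:main} is a relative of the summability condition in \cite[Theorem 1.1]{DN}. The difference is that ours refers to no projection or complement, and that we sum the series for the displacement seminorm as well as for the norm.

The saving is larger for Theorem \ref{thm:intro-open}. In \cite{dlS} its proof requires ultraproducts of representations, a description of their continuous part, ultraproducts of affine actions, and a comparison of all this with the topology \cite[Lemmas 4.8 and 4.9, Proposition 4.12, Theorem 4.13]{dlS}. We follow de la Salle's strategy of rescaling, regularizing and taking a limit, but the limit is supplied by the single Proposition \ref{prop:limit}. Our model for it is Shalom's use of limits of conditionally negative definite functions \cite{Sh} (see also \cite[\S3.2]{BHV}), with seminorms in the role of these functions. Encoding orbits by linear maps on one fixed space is familiar from Lipschitz-free spaces, see \cite[\S5]{NP}, and the translation action on a hyperplane of $L_1(G)$ is a standard example, see \cite{BFGM}.

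\tableofcontents

\section{Preliminaries}

\subsection{The group $G$}
From now on $G$ is a locally compact group with a left Haar measure $dg$, generated by a compact symmetric set $S$ containing the identity $e$. The word length $\ell$, with $\ell(e)=0$, is a Borel function, and by Baire's theorem it is bounded on compact sets.

A \emph{measure} always means a compactly supported complex Radon measure $m$ on $G$. Its \emph{mass} is $m(G)$, and $m^n$ is its $n$-th convolution power. We identify $f\in C_c(G)$ with the measure $f\,dg$. Recall that $m\ast f$ is again in $C_c(G)$.

\subsection{Representations and affine actions}
Representations $(\pi,E)$ act on Banach spaces and are strongly continuous. We write $E^\pi$ for the subspace of invariant vectors. An affine action with linear part $\pi$ has the form $\sigma(g)x=\pi(g)x+b(g)$, where $b\colon G\to E$ is continuous and $b(gh)=b(g)+\pi(g)b(h)$. The notation $H^1(G;\pi)=0$ says that all these actions have fixed points.

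We put $\pi(m)x=\int\pi(g)x\,dm(g)$ and, if $m$ has mass $1$, $\sigma(m)x=\int\sigma(g)x\,dm(g)$. In both cases convolution of measures corresponds to composition of maps. As in the introduction,
\[\delta_S^\sigma(x)=\max_{s\in S}\|\sigma(s)x-x\|,\]
and this vanishes exactly at the fixed points.

We fix $M\ge1$ and call $\pi$ \emph{$M$-bounded} if $\|\pi(s)\|\le M$ for all $s\in S$. In that case $\delta_S^\pi$ is a seminorm with kernel $E^\pi$, and
\begin{equation}\label{eq:lip} \delta_S^\pi(x)\le(1+M)\|x\|.\end{equation}

\subsection{Strong neighbourhoods}\label{sub:strong}
Let $A,B$ be subsets of a topological space. Following \cite[Definition 2.2]{dlS}, $B$ is a \emph{strong neighbourhood} of $A$ if each net lying outside $B$ has an accumulation point outside $A$.

\section{The local characterization}\label{sec:main}

\subsection{Definition of Kazhdan projection}
Let $\cF$ be any class of $M$-bounded representations. Since $M$ is arbitrary, this covers every class for which $\sup_{\pi\in\cF}\|\pi(g)\|$ is bounded on compact sets. The Banach algebra $\cC_\cF(G)$ is the Hausdorff completion of $C_c(G)$ for $\|f\|_\cF=\sup_{\pi\in\cF}\|\pi(f)\|$. Each $\pi\in\cF$ extends to $\cC_\cF(G)$, and the formula for the norm remains valid there.

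\begin{defn}[\cite{dlS}]
An element $p\in\cC_\cF(G)$ is a \emph{Kazhdan projection} if it is a limit of functions of mass $1$ in $C_c(G)$ and if, for each $(\pi,E)\in\cF$, the operator $\pi(p)$ is a projection with range $E^\pi$.
\end{defn}

Such a $p$ is an idempotent, because $\pi(p^2-p)=0$ for all $\pi\in\cF$. It need not be central.

\subsection{The main theorem}
We state the general form of Theorem \ref{thm:intro-main} with the mixed inequality as a third condition.

\begin{thm}\label{thm:main}
The three conditions below are equivalent.
\begin{enumerate}
\item\label{it:kp} There is a Kazhdan projection in $\cC_\cF(G)$.
\item\label{it:half} Some measure $m$ of mass $1$ satisfies $\delta_S^\pi(\pi(m)x)\le\frac12\delta_S^\pi(x)$ for all $(\pi,E)\in\cF$ and $x\in E$.
\item\label{it:sum} Some measure $m$ of mass $1$ and some summable sequence $a_n\ge0$ satisfy $\delta_S^\pi(\pi(m)^nx)\le a_n\|x\|$ for all $n\ge0$, $(\pi,E)\in\cF$ and $x\in E$.
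\end{enumerate}
When they hold, the measure in (\ref{it:half}) can be chosen in $C_c(G)$. Moreover, for any $m$ as in (\ref{it:half}), an affine action $\sigma$ with linear part $(\pi,E)\in\cF$ has a fixed point if and only if
\begin{equation}\label{eq:halves}\delta_S^\sigma(\sigma(m)x)\le\tfrac12\delta_S^\sigma(x)\quad\text{for all }x\in E.\end{equation}
\end{thm}

The only tool is the triangle inequality along a word, as in \cite[Lemma 3.10]{dlS}. Put $w(g)=(1+M)^{\ell(g)}$ and $C_m=\int w\,d|m|$.

\begin{lem}\label{lem:word}
If $\sigma$ has $M$-bounded linear part and $m$ has mass $1$, then
\[\|\sigma(g)x-x\|\le w(g)\,\delta_S^\sigma(x)\quad\text{and}\quad\|\sigma(m)x-x\|\le C_m\,\delta_S^\sigma(x).\]
\end{lem}
\begin{proof}
For $s\in S$ we have $\|\sigma(sg)x-x\|\le M\|\sigma(g)x-x\|+\delta_S^\sigma(x)$. The first bound follows by induction on $\ell(g)$, and the second by integration.
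\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Throughout, $(\pi,E)\in\cF$ and $x\in E$ are arbitrary, and we abbreviate $\delta=\delta_S^\pi$ and $T=\pi(m)$.

(\ref{it:half})$\implies$(\ref{it:sum}). By \eqref{eq:lip}, $\delta(T^nx)\le2^{-n}\delta(x)\le(1+M)2^{-n}\|x\|$.

(\ref{it:kp})$\implies$(\ref{it:sum}). Take $m\in C_c(G)$ of mass $1$ within distance $\frac12$ of a Kazhdan projection $p$. In the expansion of $(T-\pi(p))^n$, every term other than $T^n$ has its range in $E^\pi=\ker\delta$. So by \eqref{eq:lip},
\[\delta(T^nx)=\delta\big((T-\pi(p))^nx\big)\le(1+M)2^{-n}\|x\|.\]

(\ref{it:sum})$\implies$(\ref{it:half}) and (\ref{it:kp}). Apply (\ref{it:sum}) and Lemma \ref{lem:word} to the two factorizations \eqref{eq:identity}:
\begin{align}
\delta(T^nx-T^{n+1}x)&\le a_n\|x-Tx\|\le C_ma_n\,\delta(x),\label{eq:A}\\
\|T^nx-T^{n+1}x\|&\le C_m\,\delta(T^nx)\le C_ma_n\|x\|.\label{eq:B}
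\end{align}
As $\delta(T^nx)\to0$, summing \eqref{eq:A} over $n\ge k$ gives $\delta(T^kx)\le C_m(\sum_{n\ge k}a_n)\delta(x)$. Hence $m^k$ satisfies (\ref{it:half}) for large $k$. It lies in $C_c(G)$ if $m$ comes from (\ref{it:kp}).

Now pick $h\in C_c(G)$ of mass $1$. By \eqref{eq:B}, $\|m^n\ast h-m^{n+1}\ast h\|_\cF\le C_ma_n\|h\|_\cF$, so the functions $m^n\ast h$ converge to some $p\in\cC_\cF(G)$. They have mass $1$, so $\pi(p)$ is the identity on $E^\pi$. Its range lies in $E^\pi$, because $\delta(\pi(p)x)=\lim_n\delta(T^n\pi(h)x)=0$. This is (\ref{it:kp}).

Finally, let $m$ be as in (\ref{it:half}). If $\sigma$ has a fixed point, a translation conjugates it to $\pi$, and \eqref{eq:halves} follows. If \eqref{eq:halves} holds, the points $x_n=\sigma(m)^n0$ satisfy $\|x_{n+1}-x_n\|\le C_m\delta_S^\sigma(x_n)\le C_m2^{-n}\delta_S^\sigma(0)$. So they converge, and the limit is fixed by $S$, hence by $G$.
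\end{proof}

The argument comes with an explicit rate, the same for the displacement and for the norm. In particular it recovers the exponential approximation of \cite[Corollary 3.12]{dlS}.

\begin{cor}
Let $f\in C_c(G)$ have mass $1$ and lie within distance $r\in(0,1)$ of a Kazhdan projection. Put $C=(1+M)C_f/(1-r)$. Then $f^n$ converges to a Kazhdan projection $q$, and for all $n\ge1$, $(\pi,E)\in\cF$ and $x\in E$,
\[\delta_S^\pi(\pi(f)^nx)\le Cr^n\delta_S^\pi(x)\quad\text{and}\quad\|f^n-q\|_\cF\le Cr^n.\]
\end{cor}
\begin{proof}
In the preceding proof take $m=h=f$ and $a_n=(1+M)r^n$, and sum \eqref{eq:A} and \eqref{eq:B}.
\end{proof}

\section{Limits in the space of representations}

In this section we show that affine actions with base points of bounded displacement have limits, once the base points are regularized.

\subsection{Definition of the topology}\label{sub:topology}
As in \cite[\S5.1]{dlS}, we now take $G$ separable, and let $\cR$ be the set of $M$-bounded representations on separable Banach spaces, up to isometric equivalence.

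Given $(\pi,E)\in\cR$, vectors $y_1,\dots,y_n\in E$, a compact set $Q\subset G$ and $\varepsilon>0$, let $W_{y_1,\dots,y_n,Q,\varepsilon}(\pi)$ consist of those $(\pi',E')\in\cR$ for which some $y'_1,\dots,y'_n\in E'$ satisfy
\[\sup_{f_1,\dots,f_n}\bigg|\,\Big\|\sum_k\pi'(f_k)y_k'\Big\|-\Big\|\sum_k\pi(f_k)y_k\Big\|\,\bigg|<\varepsilon.\]
Here the $f_k\in C_c(G)$ are supported in $Q$ and $\int|f_k|\le1$. These sets generate the topology of \cite[\S4.1]{dlS}. By the triangle inequality, any of them that contains $\pi$ contains one centred at $\pi$. So a net converges to $\pi$ as soon as it is eventually in each $W_{y_1,\dots,y_n,Q,\varepsilon}(\pi)$.

\subsection{Limits of affine actions}
We use two classical compactness facts. One is Tychonoff's theorem. The other is Mazur's theorem that, in a Banach space, the closed absolutely convex hull of a compact set is compact.

\begin{prop}\label{prop:limit}
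Let $f\in C_c(G)$ have mass $1$. Let $(\sigma_i)$ be a net of affine actions with linear parts $(\pi_i,E_i)\in\cR$ and with $\delta_S^{\sigma_i}(0)\le1$. There is an affine action $\sigma$ with linear part $\pi\in\cR$ and $\delta_S^\sigma(0)\le(2+M)C_f$ such that, along a subnet, $\pi_i\to\pi$ and
\begin{equation}\label{eq:limit}\delta_S^{\sigma_i}(\sigma_i(m\ast f)0)\longrightarrow\delta_S^\sigma(\sigma(m)0)\end{equation}
for every measure $m$ of mass $1$.
\end{prop}

\begin{proof}
Let $\lambda$ be the action of $G$ by left translation on $L=L_1(G,w\,dg)$. As $w$ is submultiplicative, $\|\lambda(g)\|\le w(g)$, and $\lambda$ is strongly continuous by density of $C_c(G)$. Put $b(g)=\lambda(g)f-f$ and let $X\subset L$ be the closed linear span of $b(G)$. This space is separable and consists of functions of integral $0$. It is invariant, since $\lambda(g)b(g')=b(gg')-b(g)$.

By Lemma \ref{lem:word}, the formula $u_ih=\int h(g)\,\sigma_i(g)0\,dg$ defines a linear map $u_i\colon L\to E_i$ of norm at most $1$. Left invariance of $dg$ gives
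\begin{equation}\label{eq:equiv} u_i\lambda(g)h=\pi_i(g)u_ih+\Big(\int h\Big)\sigma_i(g)0.\end{equation}
Thus $u_i$ intertwines $\lambda$ and $\pi_i$ on $X$, and the seminorms $N_i(v)=\|u_iv\|$ satisfy
\[N_i(v)\le\|v\|_L,\qquad N_i(\lambda(s)v)\le MN_i(v)\qquad(v\in X,\ s\in S).\]
By Tychonoff's theorem we may pass to a subnet along which $N_i$ converges pointwise on $X$ to a seminorm $N$, which obeys the same two inequalities. All the $N_i$ are $1$-Lipschitz, so
\begin{equation}\label{eq:unif} N_i\to N\text{ uniformly on compact subsets of }X.\end{equation}

Let $E$ be the Hausdorff completion of $(X,N)$ and $u\colon X\to E$ the canonical contraction. The formula $\pi(g)uv=u\lambda(g)v$ defines an action on $E$ with $\|\pi(g)\|\le M^{\ell(g)}$. It is strongly continuous on the dense subspace $uX$, hence on $E$. So $(\pi,E)\in\cR$. Define
\[\sigma(g)y=\pi(g)y+ub(g).\]
Then $\delta_S^\sigma(0)\le\max_{s\in S}\|b(s)\|_L\le(2+M)C_f$. The two remaining assertions are instances of \eqref{eq:unif}.

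For \eqref{eq:limit}, let $h=m\ast f$. Then $h-f=\int b\,dm$ lies in $X$, and we have $\sigma(m)0=u(h-f)$ and $\sigma_i(h)0=u_ih$. By \eqref{eq:equiv} and the definition of $\sigma$,
\[\delta_S^{\sigma_i}(\sigma_i(h)0)=\max_{s\in S}N_i(\lambda(s)h-h),\qquad\delta_S^\sigma(\sigma(m)0)=\max_{s\in S}N(\lambda(s)h-h).\]
The vectors $\lambda(s)h-h$, $s\in S$, form a compact subset of $X$, so \eqref{eq:unif} applies.

To see that $\pi_i\to\pi$, fix $y_1,\dots,y_n,Q,\varepsilon$ and choose $v_k\in X$ with
\[\sup_{g\in Q}\|\pi(g)\|\,\sum_k\|y_k-uv_k\|<\varepsilon/2.\]
Let $K\subset X$ be the sum of the closed absolutely convex hulls of the sets $\lambda(Q)v_k$. It is compact. For $f_1,\dots,f_n$ as in \S\ref{sub:topology}, the vector $v=\sum_k\lambda(f_k)v_k$ belongs to $K$, and
\[\Big\|\sum_k\pi_i(f_k)u_iv_k\Big\|=N_i(v),\qquad\Big\|\sum_k\pi(f_k)uv_k\Big\|=N(v).\]
By \eqref{eq:unif}, eventually $\sup_K|N_i-N|<\varepsilon/2$. The vectors $u_iv_k$ then show that $\pi_i\in W_{y_1,\dots,y_n,Q,\varepsilon}(\pi)$.
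\end{proof}

\section{Application to stability}

We can now state and prove the precise version of Theorem \ref{thm:intro-open}.

\begin{thm}\label{thm:open}
Let $\cF\subset\cR$ be such that $\cC_\cF(G)$ contains a Kazhdan projection and $H^1(G;\pi)=0$ for all $\pi\in\cF$. Then $\cF$ has a strong neighbourhood $\cF'$ in $\cR$ with the same two properties.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main} there is $f\in C_c(G)$ of mass $1$ such that \eqref{eq:halves} holds with $m=f$ for every affine action with linear part in $\cF$. Choose $k$ with $2^{-k}(2+M)C_f<\frac12$. Let $\cF'$ be the set of $\pi\in\cR$ such that \eqref{eq:halves} holds with $m=f^{k+1}$ for every affine action with linear part $\pi$. It contains $\cF$, and it has the two required properties by Theorem \ref{thm:main}.

Let $(\pi_i)$ be a net in $\cR\setminus\cF'$. For each $i$, the inequality in \eqref{eq:halves} with $m=f^{k+1}$ fails at some point for some affine action $\sigma_i$ with linear part $\pi_i$. That point is not fixed. Conjugating $\sigma_i$ by a translation and a dilation does not change $\pi_i$, so we may assume that
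\[\delta_S^{\sigma_i}(0)=1\quad\text{and}\quad\delta_S^{\sigma_i}(\sigma_i(f^{k+1})0)>\tfrac12.\]
Let $\sigma$ and $\pi$ be given by Proposition \ref{prop:limit}. Then $\pi$ is an accumulation point of $(\pi_i)$, and \eqref{eq:limit} with $m=f^k$ yields
\[\delta_S^\sigma(\sigma(f)^k0)\ge\tfrac12>2^{-k}\delta_S^\sigma(0).\]
By the choice of $f$, this forces $\pi\notin\cF$. Hence $\cF'$ is a strong neighbourhood of $\cF$.
\end{proof}

\begin{rem}
Separability of $G$ served only to make $X$ separable, so that the limit belongs to $\cR$. If $G$ has a dense subset of cardinality at most $\kappa$, with $\kappa$ infinite, the same proof works when $\cR$ is defined with Banach spaces of density character at most $\kappa$.
\end{rem}

\end{document}
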